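# A short derivation of the time-inhomogeneous KPZ equation from Ginzburg–Landau SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Yang's theorem that weakly asymmetric Ginzburg–Landau interfaces with a time-dependent convex potential converge to the time-inhomogeneous KPZ equation. The initial heights need only converge uniformly, so the entropy and regularity hypotheses of the original theorem are removed. The proof uses an exponential inequality for the work done by the changing potential, two integrations by parts at a single length scale, and a maximum principle.

## 1. Introduction

The Kardar–Parisi–Zhang equation [KPZ] on $\mathbb T=\mathbb R/\mathbb Z$ is

$$\partial_th=\alpha\,\partial_y^2h+\beta\,|\partial_yh|^2+\sqrt2\,\xi,\tag{1.1}$$

where $\xi$ is a standard space-time white noise. It should describe weakly asymmetric interfaces whatever their microscopic energy. When that energy changes in time, $\alpha$ and $\beta$ should change with it. Yang [Y1] established this for the following model.

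**Definition 1.1.** Let $\mathscr U(t,u)$ be a potential, and write $\mathscr U'=\partial_u\mathscr U$ and $\varepsilon=N^{-1/2}$. For heights $J=(J_x)_{x\in\mathbb Z_N}$, where $\mathbb Z_N=\mathbb Z/N\mathbb Z$, set
$$u_x=\varepsilon^{-1}(J_x-J_{x-1}),\qquad p_x=\mathscr U'(t,u_x).$$
With independent standard Brownian motions $b_x$, the dynamics is

$$dJ_x=N^{3/2}(p_{x+1}-p_x)\,dt+N(p_x+p_{x+1})\,dt+\sqrt{2N}\,db_x.\tag{1.2}$$

As in [BG, Y1], equation (1.1) is interpreted through its Cole–Hopf transform.

**Definition 1.2.** Let $\alpha(t)>0$ and $\lambda(t)=\beta(t)/\alpha(t)\neq0$ be $C^1$. Let $H_{s,t}$ be the heat semigroup of $\alpha(t)\partial_y^2$ on $\mathbb T$. We say that $h$ solves (1.1) if it is continuous and adapted and $Z=e^{\lambda h}$ satisfies

$$Z(t)=H_{0,t}Z(0)+\int_0^tH_{s,t}\Big[\tfrac{\dot\lambda}{\lambda}Z\log Z\Big]ds+\sqrt2\int_0^tH_{s,t}\big[\lambda Z\,\xi(ds,\cdot)\big].\tag{1.3}$$

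The last term is an Itô–Walsh integral [Wa].

### 1.1. The effect of time-inhomogeneity

At each time, (1.2) has an instantaneous equilibrium, but the process does not follow it. In [Y1] the two are compared only on mesoscopic space-time blocks, which leads to a multiscale analysis.

We show that they can be compared globally. The discrepancy is measured by the work $W_t$ done by the changing potential. Although $W_t$ is a sum over $N$ sites, its upper tail is exponential uniformly in $N$. Equilibrium moment bounds therefore hold along the dynamics.

### 1.2. The main ideas

1. *One exponential inequality.* A form of Jarzynski's identity bounds time integrals of divergences in terms of $W_t$. The work is itself such an integral, up to a remainder of order one. Gronwall's lemma closes the estimate.
2. *Two integrations by parts.* The Cole–Hopf error is a weighted sum of one-site functions. Solving Stein's equation twice writes it explicitly as a small divergence plus a small remainder.
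3. *Comparison.* The dynamics does not increase the uniform distance between two height profiles. Conditioned equilibrium profiles approximate any continuous profile, so it suffices to start from equilibrium.

No logarithmic Sobolev inequality, spectral gap, localized dynamics, induction on scales or discrete heat kernel is needed.

## 2. Precise statement of the main result

### 2.1. Equilibrium measures and coefficients

Let $\nu_t$ be the probability measure on $\mathbb R$ with density proportional to $e^{-\mathscr U(t,u)}$. Let $\mu_t$ be $\nu_t^{\otimes N}$ conditioned on $\sum_xu_x=0$. We use the hypotheses of [Y1, Assumption 2.6] on the potential.

**Assumption 2.1.** The potential is smooth on $[0,1]\times\mathbb R$, and $C^{-1}\le\mathscr U''\le C$. The functions $\partial_t^d\mathscr U$ and $\partial_t^d\mathscr U'$ are bounded for $d=1,2$. Each $\nu_t$ has mean zero and nonzero third moment.

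**Definition 2.2.** With $\kappa=\nu_t(u^2)$ and $\kappa_3=\nu_t(u^3)$, set
$$\alpha=\frac1\kappa,\qquad\beta=-\frac{\kappa_3}{\kappa^3},\qquad\lambda=-\frac{\kappa_3}{\kappa^2},\qquad\mathscr R=\frac{\kappa\lambda^3}{12}.$$
These are $C^1$ functions of $t$. Place site $x$ at the moving point
$$y_x(t)=\frac xN+2\sqrt N\int_0^t\alpha(s)\,ds\in\mathbb T.$$
Let $h^N(t,\cdot)$ be the linear interpolation of the values $h^N(t,y_x(t))=J_x(t)-\int_0^t\mathscr R$.

The mean of $\mathscr U'$ under the tilt $e^{\theta u}\nu_t$ is $\theta$. Its first two derivatives with respect to the mean of $u$, at $\theta=0$, are $\alpha$ and $\beta$. So these are the coefficients $\bar\alpha(t)$ and $\bar\alpha(t;\wedge)$ of [Y1].

### 2.2. Main result

Given $\xi$, we drive (1.2) by

$$b_x(t)=\sqrt N\int_0^t\!\!\int_{[y_x(s),\,y_{x+1}(s))}\xi(ds,dy).\tag{2.1}$$

The cells partition $\mathbb T$ at each time, so these are independent standard Brownian motions. The noise in (1.2) is additive and the drift is Lipschitz, so (1.2) can be solved pathwise from any initial condition.

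**Theorem 2.3.** *Suppose Assumption 2.1 holds. Let $h_0$ be a random element of $C(\mathbb T)$ independent of $\xi$, and suppose that $\max_x|J_x(0)-h_0(x/N)|\to0$ in probability. Then (1.1) has a unique solution $h^\infty$ on $[0,1]$ with initial condition $h_0$, and*
$$\sup_{[0,1]\times\mathbb T}|h^N-h^\infty|\longrightarrow0\quad\text{in probability.}$$
*In particular, $e^{\lambda h^N}$ converges uniformly in probability to the positive solution of (1.3).*

This contains [Y1, Theorem 2.8 and Corollary 2.9]. The height $\mathbf h(t,x)$ there is $h^N(t,y)$ at a point $y$ within $1/N$ of $x/N$, so its Cole–Hopf transform has the same limit. The required coupling is (2.1). Indeed, if $(J(0),h_0,b)$ is given with $h_0$ independent of $b$, then $(h_0,b)$ has the same law as here, and we can sample $J(0)$ from its conditional law. The entropy bound and the hypothesis $\mathrm t_{\mathrm{reg}}=1$ of [Y1] are not needed.

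*Remark.* We read two misprints in [Y1] as its proof requires. First, the limiting noise carries the factor $\sqrt2$, as in [Y1, Proposition 3.2]. Second, the factor $\nu_t(\mathscr U'u)$ in [Y1, Definition 2.3] should be $\nu_t(\mathscr U'u^3)=3\kappa$, as in that proposition and [Y1, Lemma 3.4]. The renormalization is then $\frac14\kappa\lambda^3+\frac16\lambda^2\alpha\kappa_3$, which equals our $\mathscr R$.

### 2.3. Previous literature

**Derivations of KPZ.** To our knowledge, [Y1] contains the only earlier proof for time-dependent potentials. We follow it in applying the Cole–Hopf transform to (1.2), but use none of its results.

For a fixed potential and stationary data, convergence is due to Diehl, Gubinelli and Perkowski [DGP], through energy solutions [GJ, GP]. The constant $1/12$ already appears in the Cole–Hopf arguments of [FQ, GP]. Yang [Y3] later gave a simpler analysis than [Y1] for time-independent models with an $L^\infty$ bound on the initial density; see [Y4] for the half-line. The results of [Y3] allow the whole line and nonconvex potentials, which we do not treat. The reduction to conditioned equilibrium data by a maximum principle is taken from [Y2].

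**Work identities.** Lemma 5.1 is a version of the identities of Jarzynski [Ja] and Crooks [Cr] with an added vector field, as in [VJ]. See [VPBN] for a proof for diffusions by time reversal. It takes the place of the estimates of Kipnis–Varadhan [KV] and Lyons–Zheng [LZ]. Entropy bounds of order one relative to a moving reference measure appear in Jara–Menezes [JM].

**Boltzmann–Gibbs principles.** The second-order principle is due to Gonçalves and Jara [GJ]. Proofs without a spectral gap, for quantities with special algebraic structure, appear in [GJS, JMF, Ha]. The last two use integration by parts. We reach general one-site functions by iterating Stein's operator [St]. This iteration and the Gronwall bound on the work are the steps we have not found in the literature.

### 2.4. Conventions

Throughout, $N$ is large. Constants $c,C$, and those implicit in $O(\cdot)$ and $\lesssim$, do not depend on $N$, $t$ or $x$. We write $\|\cdot\|_q$ for the $L^q$ norm under the law of the process, $X_+=\max(X,0)$, and often $\nu$ for $\nu_t$.

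Besides standard stochastic calculus and moment inequalities, we use two facts.

- **(F1)** Convolutions of log-concave densities are log-concave. A log-concave density on $\mathbb R$ with mean $0$ and variance $1$ is at most $1$ everywhere and at least $1/8$ at $0$ [LV, Lemma 5.5].
- **(F2)** For centered i.i.d. variables with finite variance and integrable characteristic function, the densities of the normalized sums converge uniformly to the Gaussian density [Fe, XV.5].

## 3. Outline for the proof of Theorem 2.3

### 3.1. The ingredients

For $\phi\in C^\infty(\mathbb T)$ and a continuous adapted field $h$, put $Z=e^{\lambda h}$ and define the defect in the weak form of (1.3):

$$\mathcal D_{t,\phi}(h)=\int_{\mathbb T}\big(Z(t)-Z(0)\big)\phi-\int_0^t\!\!\int_{\mathbb T}\big(\alpha Z\phi''+\dot\lambda hZ\phi\big)-\sqrt2\int_0^t\!\!\int_{\mathbb T}\lambda Z\phi\,\xi.\tag{3.1}$$

Fix $K>0$. Under $\mathbb P_K$, the slopes $u(0)$ have law $\mu_0$, the height $J_0(0)$ is uniform on $[-K,K]$, and these are independent of each other and of $\xi$.

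**Proposition 3.1.** *Under $\mathbb P_K$, the sequence $h^N$ is tight in $C([0,1]\times\mathbb T)$.*

**Proposition 3.2.** *Under $\mathbb P_K$, we have $\mathcal D_{t,\phi}(h^N)\to0$ in probability for all $t$ and $\phi$.*

**Lemma 3.3.** *If $f\in C(\mathbb T)$, $K>|f(0)|$ and $\delta>0$, then $\liminf_N\mathbb P_K(\|h^N(0)-f\|_\infty<\delta)>0$.*

**Lemma 3.4.** *If $\mathcal D_{t,\phi}(h)=0$ almost surely for all $t$ and $\phi$, then $h$ solves (1.1). Two solutions with the same noise, filtration and initial condition coincide.*

**Lemma 3.5.** *If $J$ and $\tilde J$ solve (1.2) with the same noise, then $\max_x|J_x-\tilde J_x|$ is nonincreasing in time.*

*Proof.* Put $d=J-\tilde J$. By the mean value theorem, there are $k_x(t)>0$ with
$$\dot d_x=(N^2+N^{3/2})k_{x+1}(d_{x+1}-d_x)+(N^2-N^{3/2})k_x(d_{x-1}-d_x).$$
Both coefficients are nonnegative. Hence $\max_xd_x$ cannot increase and $\min_xd_x$ cannot decrease. ∎

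Truncation and the Itô isometry give, for every predictable field $Y$,

$$\mathbb P\Big(\Big|\int_0^t\!\!\int_{\mathbb T}Y\xi\Big|>\eta\Big)\le\mathbb P(\|Y\|_\infty>\delta)+\delta^2/\eta^2.\tag{3.2}$$

### 3.2. Proof of Theorem 2.3, assuming the ingredients

By Lemma 3.5, we may assume $J_x(0)=h_0(x/N)$.

*Step 1: $h^N$ is tight and its defects vanish.* First let $h_0=f$ be deterministic. Fix $K>|f(0)|$ and $\delta>0$. Let $\tilde h^N$ be driven by the same noise, with initial law that of $\mathbb P_K$ conditioned on the event in Lemma 3.3. The conditioned law has density at most $C_\delta$ with respect to $\mathbb P_K$. So Propositions 3.1 and 3.2 hold for $\tilde h^N$.

Lemma 3.5 gives $\|h^N-\tilde h^N\|_\infty\le\delta$. The moduli of continuity of the two fields thus differ by at most $2\delta$. Since $\delta$ is arbitrary, $h^N$ is tight.

By this tightness and (3.2), the difference $\mathcal D_{t,\phi}(h^N)-\mathcal D_{t,\phi}(\tilde h^N)$ tends to $0$ in probability as $\delta\to0$, uniformly in $N$. Hence $\mathcal D_{t,\phi}(h^N)\to0$ in probability.

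For random $h_0$, condition on $h_0$. Bounded convergence and Fatou's lemma extend both conclusions, with tightness expressed through the modulus of continuity.

*Step 2: convergence.* We use the argument of Gyöngy and Krylov [GK]. Regard $\xi$ as a Brownian sheet. Given two subsequences $N_k$ and $N'_k$, pass to a further subsequence along which $(h^{N_k},h^{N'_k},\xi)$ converges in law to some $(h,h',\xi)$.

In the limit $h(0)=h'(0)$, and the increments of $\xi$ after any time are independent of the triple up to that time. By tightness and (3.2), the stochastic integral in (3.1) is approximated in probability by finite Riemann sums, uniformly in $k$. These sums are continuous functions of the triple. Therefore all defects of $h$ and $h'$ vanish, and $h=h'$ by Lemma 3.4.

It follows that $h^N$ is Cauchy in probability. Its limit is adapted, and has zero defects by (3.2). Lemma 3.4 completes the proof. ∎

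### 3.3. What remains

Sections 4 and 5 contain the estimates, along with the proof of Lemma 3.3. Propositions 3.1 and 3.2 are proved in Sections 6 and 7, with one Taylor expansion left to Appendix A. Lemma 3.4 is proved in Appendix B.

## 4. Equilibrium estimates

### 4.1. Moment bounds

Assumption 2.1 gives $\nu(e^{cu^2})\le C$ and $|\mathscr U'|\le C(1+|u|)$. Integration by parts gives $\nu(\mathscr U'g)=\nu(g')$. In particular, $\nu(\mathscr U')=0$.

**Lemma 4.1.**

*(a) The marginal of $\mu_t$ on any set of at most $N/2$ sites has density at most $8\sqrt2$ with respect to the product measure.*

*(b) If $\nu(g_x)=0$ and $|g_x(u)|\le w_x(1+|u|)$, then*
$$\mu_t\exp\Big(c\,\big(\textstyle\sum_xg_x(u_x)\big)^2\big/\sum_xw_x^2\Big)\le C.$$

*(c) Let $B$ be an arc of $n\le N/2$ sites, and let $|g_x(u)|\le Ce^{|u|}$. Put $\hat Z_x=e^{\lambda J_x}/\max_ze^{\lambda J_z}$, which is a function of $t$ and $u$. For $q\ge2$,*
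$$\Big\|\sum_{x\in B}\hat Z_{x-1}\,g_x(u_x)\Big\|_{L^q(\mu_t)}\le C_q\big(\sqrt n+n\max_x|\nu(g_x)|\big).$$

*Proof.* (a) Let $f_n$ be the density of a sum of $n$ independent $\nu$-variables. The marginal on $k$ sites has density $f_{N-k}(-\sum u_x)/f_N(0)$. By (F1), this is at most $8\sqrt{N/(N-k)}$.

(b) Split $\mathbb Z_N$ into three sets of at most $N/2$ sites. Under the product measure, each partial sum consists of independent centered sub-Gaussian terms. Apply (a) and Hölder's inequality.

(c) Let $x_0$ be the first site of $B$, and put $E_x=\exp(\lambda\varepsilon\sum_{x_0\le z<x}u_z)$. Then $\hat Z_{x-1}=\hat Z_{x_0-1}E_x$ and $\hat Z_{x_0-1}\le1$. By (a), it suffices to bound $\sum_{x\in B}E_xg_x(u_x)$ under the product measure.

Under that measure the $E_x$ have bounded moments, because $\nu$ is centered and $n\varepsilon^2\le1$. The terms $E_x(g_x(u_x)-\nu(g_x))$ are martingale differences. Burkholder's inequality bounds their sum by $C_q\sqrt n$, and the means contribute the second term. ∎

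*Proof of Lemma 3.3.* By Lemma 4.1(b) and Kolmogorov's criterion, $h^N(0)-J_0(0)$ is tight in $C(\mathbb T)$. The joint density of its increments over consecutive arcs is a rescaled product of densities $f_n$, divided by $f_N(0)$. By (F2), it therefore converges in law to $\sqrt{\kappa(0)}$ times a Brownian bridge; this is the classical result of [Li].

So the limiting law of $h^N(0)$ has support $\{g\in C(\mathbb T):|g(0)|\le K\}$. The portmanteau theorem gives the claim. ∎

### 4.2. Stein's operator

For a continuous function $F$ of at most exponential growth, set
$$TF(u)=e^{\mathscr U(u)}\int_u^\infty\big(F-\nu(F)\big)e^{-\mathscr U},\qquad\Phi_F(\theta)=\frac{\nu(Fe^{\theta u})}{\nu(e^{\theta u})}.$$

**Lemma 4.2.** *We have*

$$F-\nu(F)=\mathscr U'\,TF-(TF)',\qquad\nu(T^kF)=\Phi_F^{(k)}(0)/k!.\tag{4.1}$$

*If $|F|\le e^{|u|}$, then $|TF|\le Ce^{|u|}$. If $|F|\le1+|u|$, then $|TF|\le C$.*

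*Proof.* The first identity follows by differentiation. For $u,s\ge0$, convexity gives
$$\mathscr U(u+s)-\mathscr U(u)\ge(cu-C)s+cs^2/2.$$
Hence $|TF(u)|\le\int_0^\infty|F(u+s)-\nu(F)|\,e^{(C-cu)s-cs^2/2}ds$, which gives both bounds for $u\ge0$. For $u<0$, replace $\int_u^\infty$ by the equal quantity $-\int_{-\infty}^u$.

Now multiply the first identity by $e^{\theta u}$ and integrate by parts. This gives $\Phi_F(\theta)-\Phi_F(0)=\theta\,\Phi_{TF}(\theta)$. Iterating proves the second identity. ∎

Every $F$ used below is $C^1$ in $(t,u)$, and for fixed $N$ both $F$ and $\partial_tF$ are $O(e^{|u|})$. Since $\partial_t\mathscr U$ is bounded, differentiation under the integral shows that $TF$ has the same properties. All the vector fields below are therefore $C^1$.

### 4.3. Divergences

Let $\rho_t(J)\propto\exp(-\sum_x\mathscr U(t,u_x))$ be the density on $\mathbb R^N$ of the $\sigma$-finite measure $dJ_0\otimes\mu_t(du)$. For a vector field $G$ on $\mathbb R^N$, write
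$$\operatorname{div}_tG=\rho_t^{-1}\operatorname{div}(\rho_tG),\qquad|G|^2=\sum_zG_z^2.$$
On functions of $u$ we have $\partial_{J_z}=\varepsilon^{-1}(\partial_{u_z}-\partial_{u_{z+1}})$. So the drift in (1.2) is

$$v=N\nabla\log\rho_t+A,\qquad A_x=N(p_x+p_{x+1}),\qquad\operatorname{div}_tA=0.\tag{4.2}$$

The last identity holds because $\sum_x(\mathscr U''(u_x)-\mathscr U''(u_{x+1}))$ and $\sum_x(p_{x+1}^2-p_x^2)$ both telescope.

**Lemma 4.3.** *Suppose $|F|\le C(1+|u|)$, $\nu(F)=\nu(uF)=0$ and $|\phi_x|\le1$. There are a vector field $G$ and a function $R$, depending only on $t$ and $u$, such that*
$$\sum_x\phi_xF(u_x)=\operatorname{div}_tG+R,\qquad\mu_t\exp\big(c(N^{-1}|G|^2+|R|)\big)\le C.$$
*Moreover, $\mu_t(\operatorname{div}_tG)=0$.*

*Proof.* Put $g_x=\phi_xTF(u_x)$ and $\bar g=N^{-1}\sum_xg_x$. By Lemma 4.2, $g_x$ is bounded. It is centered under $\nu$, since $\nu(TF)=\Phi_F'(0)=\nu(uF)=0$.

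For $1\le z\le N$, let $G_z=-\varepsilon\sum_{x=1}^z(g_x-\bar g)$, so that $G_N=0$. Summation by parts and (4.1) give
$$\operatorname{div}_tG=\sum_x(p_x-\partial_{u_x})(g_x-\bar g)=\sum_x\phi_xF(u_x)-\bar g\sum_xp_x+\frac1N\sum_xg_x'.$$
Thus $R=(\varepsilon\sum_xg_x)(\varepsilon\sum_xp_x)-N^{-1}\sum_xg_x'$.

By Lemma 4.1(b), each of $G_z$, $\varepsilon\sum_xg_x$ and $\varepsilon\sum_xp_x$ is sub-Gaussian with bounded variance parameter. Also $|g_x'|\le C(1+|u_x|)$ by (4.1). Jensen's and Hölder's inequalities give the exponential bound. The last claim is integration by parts on the hyperplane $\sum_xu_x=0$. ∎

## 5. A non-equilibrium Kipnis–Varadhan inequality

From here through Section 7 we work under $\mathbb P_K$. Define the work by

$$W_t=\int_0^tV_r(u(r))\,dr,\qquad V_t=-\partial_t\log\rho_t=\sum_x\partial_t\mathscr U(t,u_x)-\mu_t\Big(\sum_x\partial_t\mathscr U(t,u_x)\Big).$$

For a $C^1$ vector field $G(r,J)$ and times $0\le s\le t\le1$, set
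$$D=\int_s^t\operatorname{div}_rG(r,J(r))\,dr,\qquad\Gamma=\frac1N\int_s^t|G(r,J(r))|^2dr,\qquad X=\frac{D-W_t}2-\frac\Gamma4.$$

### 5.1. Time reversal

**Lemma 5.1.**

*(a) For every $\psi\ge0$, we have $\mathbb E[\psi(u(t))e^{-W_t}]\le\mu_t(\psi)$.*

*(b) For every $L>0$, we have $\mathbb E[e^X;\,|J_0(t)|\le L]\le(L/K)^{1/2}$.*

*(c) If $G$ depends on $J$ only through $u$, then $\mathbb Ee^X\le1$.*

*Proof.* Set $G=0$ outside $[s,t]$. Let $\mathbf W$ be the law on $[0,t]$ of a Brownian motion in $\mathbb R^N$ with variance $2N$, started from Lebesgue measure. This measure is invariant under time reversal. In Stratonovich form, the Girsanov exponential of a drift $w$ is
$$\mathcal E(w)=\exp\Big(\frac1{2N}\int_0^tw\circ dJ-\int_0^t\Big(\frac12\operatorname{div}w+\frac{|w|^2}{4N}\Big)dr\Big).$$
The Girsanov exponential $\check{\mathcal E}(w)$ of the reversed path is given by the same formula, with the sign of the Stratonovich integral changed. It is the terminal value of a nonnegative local martingale started at $1$. So its $\mathbf W$-expectation given $J(t)$ is at most $1$.

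Take $w^\pm=N\nabla\log\rho\pm(A+G)$. By the chain rule and (4.2),
$$\begin{aligned}\log\mathcal E(w^+)-\log\check{\mathcal E}(w^-)&=\int_0^t\nabla\log\rho_r\circ dJ-\int_0^t\operatorname{div}_r(A+G)\,dr\\&=\log\frac{\rho_t(J(t))}{\rho_0(J(0))}+W_t-D.\end{aligned}$$

By Girsanov's theorem, $\mathbf P=\rho_0(J(0))\,\mathcal E(v)\,\mathbf W$ is the law of (1.2) started from the measure $\rho_0\,dJ$. Under $\mathbf P$,
$$\mathcal E(w^+)/\mathcal E(v)=e^{M-\Gamma/4},\qquad M=(2N)^{-1/2}\int_s^tG\cdot db,\qquad\langle M\rangle=\Gamma/2.$$
Combining these facts, we get, for every $\varphi\ge0$,

$$\int\varphi(J(t))\,e^{M-\Gamma/4+D-W_t}\,d\mathbf P=\int\varphi(J(t))\,\rho_t(J(t))\,\check{\mathcal E}(w^-)\,d\mathbf W\le\int\varphi\,\rho_t\,dJ.\tag{5.1}$$

We also have $\mathbb Ee^{-M-\Gamma/4}\le1$ and
$$e^{2X}=e^{M-\Gamma/4+D-W_t}\cdot e^{-M-\Gamma/4}.$$
The law of $J$ under $\mathbb P_K$ is at most $\mathbf P/(2K)$. So (b) follows from (5.1) with $\varphi=\mathbf 1_{\{|J_0|\le L\}}$ and the Cauchy–Schwarz inequality.

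Now suppose $G$ depends only on $u$, and take $\varphi=\mathbf 1_{[0,1]}(J_0)\,\psi(u)$. Adding a constant to $J(0)$ changes neither $u(\cdot)$, nor $J_0(t)-J_0(0)$, nor the exponent in (5.1). Integrating over $J_0(0)$ therefore gives
$$\mathbb E\big[\psi(u(t))\,e^{M-\Gamma/4+D-W_t}\big]\le\mu_t(\psi).$$
The choice $G=0$ gives (a). The choice $\psi=1$ and Cauchy–Schwarz give (c). ∎

### 5.2. The work is of order one

We use the norm $\|Y\|_\star=\sup_{q\ge1}\|Y\|_q/q$. If $\mathbb Ee^Y\le C$, then $\|Y_+\|_\star\le C'$. Conversely, if $\|Y\|_\star\le C$, then $\mathbb Ee^{|Y|/(2eC)}\le2$.

**Proposition 5.2.** *We have $\sup_{t\le1}\|(W_t)_+\|_\star\le C$. There is a constant $q_0$ such that, for all $q\ge1$ and all $\psi$,*

$$\|\psi(u(t))\|_q\le2\,\|\psi\|_{L^{q_0q}(\mu_t)}.\tag{5.2}$$

*Proof.* The function
$$F=\partial_t\mathscr U-\nu(\partial_t\mathscr U)-\alpha\,\nu(u\,\partial_t\mathscr U)\,u$$
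satisfies the hypotheses of Lemma 4.3. Since $\sum_xu_x=0$, that lemma gives $V_t=\operatorname{div}_tG+\tilde R$, where $\tilde R=R-\mu_t(R)$. The function $Q=N^{-1}|G|^2+|\tilde R|$ satisfies $\mu_t(e^{cQ})\le C$.

Apply Lemma 5.1(c) to $2G$ on $[0,t]$, and Lemma 5.1(a) to $e^{cQ}$. This shows that
$$X_t=\tfrac12W_t-\int_0^t\big(\tilde R+N^{-1}|G|^2\big)dr\qquad\text{and}\qquad Y_t=c\,Q(t,u(t))-W_t$$
satisfy $\mathbb Ee^{X_t}\le1$ and $\mathbb Ee^{Y_t}\le C$. By their definitions,
$$W_t\le2X_t+\frac2c\int_0^t(Y_r+W_r)\,dr.$$
Taking positive parts and norms gives
$$\|(W_t)_+\|_\star\le C+C\int_0^t\|(W_r)_+\|_\star\,dr.$$
These norms are finite because $|W_t|\le CN$. Gronwall's lemma proves the first claim.

Consequently $\mathbb Ee^{\theta W_t}\le2$ for a fixed $\theta>0$. Put $q_0=1+1/\theta$. For $\psi\ge0$, Hölder's inequality and Lemma 5.1(a) give
$$\mathbb E\,\psi(u(t))\le\big(\mathbb E[\psi^{q_0}e^{-W_t}]\big)^{1/q_0}\big(\mathbb Ee^{\theta W_t}\big)^{1-1/q_0}\le2\,\mu_t(\psi^{q_0})^{1/q_0}.$$
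Applying this to $|\psi|^q$ proves (5.2). ∎

### 5.3. Time integrals of divergences

**Proposition 5.3.**

*(a) If $G$ depends on $J$ only through $u$, then $\|D\|_q\le C_q\|\Gamma\|_q^{1/2}$ for all $q\ge1$.*

*(b) For any sequence of $C^1$ fields, if $J_0(t)$ is tight and $\Gamma\to0$ in probability, then $D\to0$ in probability.*

*Proof.* For $\gamma>0$, let $X'$ and $X''$ be the variable $X$ for the fields $\gamma G$ and $-\gamma G$. Then
$$|D|\le\gamma^{-1}\big(2X'_++2X''_++(W_t)_+\big)+\gamma\Gamma/2.$$

In case (a), the bracket has $L^q$ norm at most $C_q$, by Lemma 5.1(c) and Proposition 5.2. Optimize over $\gamma$.

In case (b), Lemma 5.1(b) gives $\mathbb P_K(X'>m)\le\mathbb P_K(|J_0(t)|>L)+(L/K)^{1/2}e^{-m}$, and likewise for $X''$. So the bracket is tight, uniformly in $\gamma$. Let $N\to\infty$ and then $\gamma\to\infty$. ∎

## 6. Proof of Proposition 3.1: tightness

A spatial increment $h^N(t,y)-h^N(t,y')$ has the form $\pm\varepsilon\sum_xw_xu_x$, with $0\le w_x\le1$ and $\sum_xw_x=N|y-y'|$. Lemma 4.1(b) and (5.2) give

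$$\|h^N(t,y)-h^N(t,y')\|_q\le C_q|y-y'|^{1/2}.\tag{6.1}$$

For time increments, let $\phi$ be smooth with $\|\phi\|_{C^1}\le1$, and put $I(t)=\int_{\mathbb T}\phi\,h^N(t)$. Then
$$I=\sum_xw_xJ_x-\int_{\mathbb T}\phi\int_0^t\mathscr R,$$
where $w_x(t)$ is now the integral of $\phi$ against the interpolating hat function at $y_x(t)$. These weights satisfy
$$Nw_x=\phi(y_x)+O(N^{-1}),\qquad w_x-w_{x-1}=O(N^{-2}).$$
Since $\dot y_x=2\alpha\sqrt N$, integration by parts in $y$ gives
$$\sum_x\dot w_xJ_x=-2\alpha\sqrt N\int_{\mathbb T}\phi\,\partial_yh^N=-2\alpha\sum_x\big(\phi(y_x)+O(N^{-1})\big)u_x.$$
Summing by parts in (1.2), we obtain
$$dI=\Big[2\sum_x\phi(y_x)(p_x-\alpha u_x)+\varepsilon\sum_x(k_xp_x+k_x'u_x)+O(1)\Big]dt+\sqrt{2N}\sum_xw_x\,db_x,$$
with bounded deterministic coefficients $k_x(t)$ and $k'_x(t)$.

The function $\mathscr U'-\alpha u$ satisfies the hypotheses of Lemma 4.3. By that lemma, (5.2) and Proposition 5.3(a), the integral of the first sum over $[s,t]$ has $L^q$ norm at most $C_q|t-s|^{1/2}$. The second drift term has bounded moments by Lemma 4.1(b) and (5.2). The martingale is Gaussian with bounded variance rate. Hence $\|I(t)-I(s)\|_q\le C_q|t-s|^{1/2}$.

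By linearity we may apply this to a mollifier of width $\delta$, whose $C^1$ norm is $O(\delta^{-2})$. Together with (6.1), this gives
$$\|h^N(t,y)-h^N(s,y)\|_q\le C_q\big(\delta^{1/2}+\delta^{-2}|t-s|^{1/2}\big).$$
The choice $\delta=|t-s|^{1/5}$ gives the bound $C_q|t-s|^{1/10}$. Since $q$ is arbitrary and $|h^N(0,0)|\le K$, Kolmogorov's criterion proves tightness. ∎

## 7. Proof of Proposition 3.2: a second-order Boltzmann–Gibbs principle

### 7.1. The Cole–Hopf error

Fix $\phi$, which constants may now depend on. A subscript $x$ on a function on $\mathbb T$ denotes its value at $y_x(t)$. In particular, $Z_x=\exp(\lambda h^N_x)$, and $Z_x=Z_{x-1}e^{au_x}$ with $a=\lambda\varepsilon$. Itô's formula gives

$$d\Big(\frac1N\sum_x\phi_xZ_x\Big)=\frac1N\sum_x\big(\alpha\phi''_x+\dot\lambda h^N_x\phi_x\big)Z_x\,dt+\sqrt{\frac2N}\,\lambda\sum_x\phi_xZ_x\,db_x+\mathcal Q\,dt,\tag{7.1}$$

where
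$$\mathcal Q=\sum_xZ_x\Big\{\phi_x\big[\lambda(\varepsilon^{-1}+1)p_{x+1}-\lambda(\varepsilon^{-1}-1)p_x+\lambda^2-\varepsilon^2\lambda\mathscr R\big]+2\alpha\varepsilon\phi'_x-\alpha\varepsilon^2\phi''_x\Big\}.$$

By (2.1), the integrated terms of (7.1) other than $\mathcal Q$ are those of (3.1), with each integrand replaced by its value at the left endpoint of the cell. Proposition 3.1 and (3.2) show that this replacement has vanishing error. It remains to prove that $\int_0^t\mathcal Q\,ds\to0$ in probability.

**Lemma 7.1.** *We can write $\mathcal Q=\sum_xZ_{x-1}F_x(u_x)$, with deterministic functions $F_x(t,u)$ satisfying*
$$|F_x|\le Ce^{|u|},\qquad\nu(F_x)=O(\varepsilon^3),\qquad\nu(TF_x)=O(\varepsilon^2),\qquad\nu(T^2F_x)=O(\varepsilon).$$

This is the Taylor expansion in Appendix A.

### 7.2. Two integrations by parts

For distinct sites $x$ and $z$, let $\mathbf e_{xz}$ be the indicator vector of the arc $\{x,\dots,z-1\}$. Moving $J$ in the direction $\varepsilon\mathbf e_{xz}$ raises $u_x$ and lowers $u_z$ at unit rate. It fixes all other slopes, and it fixes $Z_{x-1}$. If a function $Y$ is constant in this direction, then (4.1) gives

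$$YF(u_x)=Y\nu(F)+Y\,TF(u_x)\,p_z-\operatorname{div}_t\big(\varepsilon\,Y\,TF(u_x)\,\mathbf e_{xz}\big).\tag{7.2}$$

Let $\ell=\lfloor N^{3/4}\rfloor$, and partition $\mathbb Z_N$ into arcs with lengths in $[\ell,2\ell]$. For an arc $B$, let $B'$ and $B''$ be the next two arcs. Let $P'$ and $\mathbf e'_x$ be the averages of $p_z$ and $\mathbf e_{xz}$ over $z\in B'$. Define $P''$ and $\mathbf e''_x$ in the same way from $B''$.

For $x\in B$, apply (7.2) to $F_x$ with $Y=Z_{x-1}$, and average over $z\in B'$. Then apply it to $TF_x$ with $Y=Z_{x-1}P'$, and average over $z\in B''$. The second application is valid because these moves fix the slopes in $B'$. We obtain the exact identity
$$\sum_{x\in B}Z_{x-1}F_x(u_x)=R^B-\operatorname{div}_tG^B,$$
where
$$R^B=\sum_{x\in B}Z_{x-1}\big[\nu(F_x)+P'\,\nu(TF_x)+P'P''\,T^2F_x(u_x)\big],$$
$$G^B=\varepsilon\sum_{x\in B}Z_{x-1}\big[TF_x(u_x)\,\mathbf e'_x+P'\,T^2F_x(u_x)\,\mathbf e''_x\big].$$
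Summing over the arcs gives $\mathcal Q=R-\operatorname{div}_tG$, with $R=\sum_BR^B$ and $G=\sum_BG^B$.

### 7.3. Power counting

Put $Z^*=\max_xZ_x$. Then $R/Z^*$ and $G/Z^*$ depend only on $t$ and $u$. We estimate them in $L^q(\mu_t)$, for any fixed $q\geq2$.

By Lemma 4.1(b), the norms of $P'$ and $P''$ are $O(\ell^{-1/2})$. By Lemma 4.2, the functions $TF_x$ and $T^2F_x$ are $O(e^{|u|})$. There are at most $N/\ell$ arcs. So Lemma 7.1, Lemma 4.1(c) and Hölder's inequality give
$$\|R/Z^*\|_{L^q(\mu_t)}\lesssim\frac N\ell\Big(\ell\varepsilon^3+\ell^{1/2}\varepsilon^2+\ell^{-1}(\ell^{1/2}+\ell\varepsilon)\Big)\lesssim N^{-1/8}.$$

The coordinates of $\mathbf e_x'$ and $\mathbf e''_x$ lie in $[0,1]$, and at most three arcs contribute to each coordinate $G_z$. Apply Lemma 4.1(c) to the first term of $G^B$ and the triangle inequality to the second. This gives
$$\|G_z/Z^*\|_{L^q(\mu_t)}\lesssim\varepsilon\big(\ell^{1/2}+\ell\varepsilon^2+\ell^{-1/2}\cdot\ell\big)\lesssim N^{-1/8}.$$

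By (5.2), both bounds hold along the dynamics. By Proposition 3.1, the variables $\sup_{s\le1}Z^*(s)$ and $J_0(t)$ are tight. Hence
$$\int_0^t|R|\,ds\to0\qquad\text{and}\qquad\frac1N\int_0^t|G|^2ds\to0$$
in probability. Proposition 5.3(b) now gives $\int_0^t\mathcal Q\,ds\to0$ in probability. ∎

## Appendix A. Proof of Lemma 7.1

Define two functions on $\mathbb T$ by
$$\zeta=-2\alpha\varepsilon^{-1}\phi+\alpha\phi'-\tfrac12\lambda^2\phi,\qquad m=\varepsilon(\lambda^2\phi+2\alpha\phi')-\varepsilon^2(\alpha\phi''+\lambda\mathscr R\phi).$$
Set
$$F_x(u)=\lambda(\varepsilon^{-1}+1)\phi_{x-1}\mathscr U'(u)+\big[\zeta_x-\lambda(\varepsilon^{-1}-1)\phi_x(\mathscr U'(u)-a)\big]e^{au}-\zeta_{x-1}+m_{x-1}.$$
In $\sum_xZ_{x-1}F_x(u_x)$, the terms containing $\zeta$ telescope, since $Z_{x-1}e^{au_x}=Z_x$. The remaining terms add up to $\mathcal Q$, since $\lambda(\varepsilon^{-1}-1)a+\varepsilon\lambda^2=\lambda^2$.

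The terms of $F_x$ with a factor $\varepsilon^{-1}$ combine into
$$\varepsilon^{-1}(\phi_{x-1}-\phi_xe^{au})(\lambda\mathscr U'+2\alpha).$$
Hence $|F_x|\le C(1+u^2)e^{|au|}\le Ce^{|u|}$.

Let $r(\theta)=\nu(e^{(\theta+a)u})/\nu(e^{\theta u})$. From $\nu(\mathscr U'e^{\theta u})=\theta\,\nu(e^{\theta u})$ we get
$$\Phi_{F_x}(\theta)=\lambda(\varepsilon^{-1}+1)\phi_{x-1}\theta+\big[\zeta_x-\lambda(\varepsilon^{-1}-1)\phi_x\theta\big]r(\theta)-\zeta_{x-1}+m_{x-1}.$$
Expanding the cumulant generating function of $\nu$, and using $\kappa_3=-\lambda\kappa^2$, gives
$$\begin{aligned}r(0)&=1+\tfrac12\kappa\lambda^2\varepsilon^2-\tfrac16\kappa^2\lambda^4\varepsilon^3+O(\varepsilon^4),\\r'(0)&=\kappa\lambda\varepsilon-\tfrac12\kappa^2\lambda^3\varepsilon^2+O(\varepsilon^3),\\r''(0)&=-\kappa^2\lambda^2\varepsilon+O(\varepsilon^2).\end{aligned}$$
Below, $\phi$ and its derivatives are evaluated at $y_x$. We use $y_x-y_{x-1}=\varepsilon^2$ and $\alpha\kappa=1$.

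*Second derivative.* We have
$$\Phi_{F_x}''(0)=\zeta_xr''(0)-2\lambda(\varepsilon^{-1}-1)\phi\,r'(0)=2\kappa\lambda^2\phi-2\kappa\lambda^2\phi+O(\varepsilon)=O(\varepsilon).$$

*First derivative.* The quantity $\Phi_{F_x}'(0)$ is the sum of
$$\begin{aligned}\lambda(\varepsilon^{-1}+1)\phi_{x-1}-\lambda(\varepsilon^{-1}-1)\phi_xr(0)&=2\lambda\phi-\varepsilon\big(\lambda\phi'+\tfrac12\kappa\lambda^3\phi\big)+O(\varepsilon^2),\\\zeta_xr'(0)&=-2\lambda\phi+\varepsilon\big(\lambda\phi'+\tfrac12\kappa\lambda^3\phi\big)+O(\varepsilon^2).\end{aligned}$$
It is therefore $O(\varepsilon^2)$.

*Value at zero.* The quantity $\Phi_{F_x}(0)$ is the sum of
$$\begin{aligned}\zeta_x(r(0)-1)&=-\varepsilon\lambda^2\phi+\varepsilon^2\big(\tfrac12\lambda^2\phi'+\tfrac1{12}\kappa\lambda^4\phi\big)+O(\varepsilon^3),\\\zeta_x-\zeta_{x-1}&=-2\varepsilon\alpha\phi'+\varepsilon^2\big(\alpha\phi''-\tfrac12\lambda^2\phi'\big)+O(\varepsilon^3),\\m_{x-1}&=\varepsilon(\lambda^2\phi+2\alpha\phi')-\varepsilon^2(\alpha\phi''+\lambda\mathscr R\phi)+O(\varepsilon^3).\end{aligned}$$
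It is $O(\varepsilon^3)$, because $\mathscr R=\kappa\lambda^3/12$. The lemma now follows from (4.1). ∎

## Appendix B. Proof of Lemma 3.4

With $\phi=e^{2\pi iky}$, the equation $\mathcal D_{t,\phi}(h)=0$ is a forced linear equation for the $k$-th Fourier coefficient of $Z$. Variation of constants and the stochastic Fubini theorem show that the two sides of (1.3) have the same Fourier coefficients. Stopping when $Z$ leaves $[L^{-1},L]$ justifies these steps, and makes both sides mean-square continuous in $y$. Letting $L\to\infty$ proves (1.3).

For uniqueness, let $Z$ and $Z'$ be two solutions. Let $\tau$ be the first time either leaves $[L^{-1},L]$, and set
$$e(t)=\sup_y\mathbb E\big[|Z-Z'|^2(t,y);\,t<\tau\big].$$
The function $z\log z$ is Lipschitz on that interval. The kernel of $H_{s,t}$ has squared $L^2$ norm at most $C(t-s)^{-1/2}$. So the Itô isometry gives
$$e(t)\le C_L\int_0^t(t-s)^{-1/2}e(s)\,ds.$$
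Since $e$ is bounded, iteration gives $e=0$. Both solutions are continuous and positive, so letting $L\to\infty$ proves $Z=Z'$. ∎

## References

- [BG] L. Bertini, G. Giacomin, *Stochastic Burgers and KPZ equations from particle systems*, Comm. Math. Phys. 183 (1997).
- [Cr] G. Crooks, *Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences*, Phys. Rev. E 60 (1999).
- [DGP] J. Diehl, M. Gubinelli, N. Perkowski, *The Kardar–Parisi–Zhang equation as scaling limit of weakly asymmetric interacting Brownian motions*, Comm. Math. Phys. 354 (2017).
- [Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, Wiley, 1971.
- [FQ] T. Funaki, J. Quastel, *KPZ equation, its renormalization and invariant measures*, Stoch. PDE Anal. Comput. 3 (2015).
- [GJ] P. Gonçalves, M. Jara, *Nonlinear fluctuations of weakly asymmetric interacting particle systems*, arXiv:1309.5120.
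- [GJS] P. Gonçalves, M. Jara, M. Simon, *Second order Boltzmann–Gibbs principle for polynomial functions and applications*, arXiv:1507.06076.
- [GK] I. Gyöngy, N. Krylov, *Existence of strong solutions for Itô's stochastic equations via approximations*, Probab. Theory Related Fields 105 (1996).
- [GP] M. Gubinelli, N. Perkowski, *Energy solutions of KPZ are unique*, J. Amer. Math. Soc. 31 (2018).
- [Ha] K. Hayashi, *Derivation of coupled KPZ equations from interacting diffusions driven by a single-site potential*, arXiv:2208.05374.
- [Ja] C. Jarzynski, *Nonequilibrium equality for free energy differences*, Phys. Rev. Lett. 78 (1997).
- [JM] M. Jara, O. Menezes, *Non-equilibrium fluctuations of interacting particle systems*, arXiv:1810.09526.
- [JMF] M. Jara, G. Moreno Flores, *Stationary directed polymers and energy solutions of the Burgers equation*, Stochastic Process. Appl. 130 (2020).
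- [KPZ] M. Kardar, G. Parisi, Y.-C. Zhang, *Dynamic scaling of growing interfaces*, Phys. Rev. Lett. 56 (1986).
- [KV] C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).
- [Li] T. Liggett, *An invariance principle for conditioned sums of independent random variables*, J. Math. Mech. 18 (1968).
- [LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
- [LZ] T. Lyons, W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).
- [St] C. Stein, *Approximate Computation of Expectations*, IMS, 1986.
- [VJ] S. Vaikuntanathan, C. Jarzynski, *Escorted free energy simulations: improving convergence by reducing dissipation*, arXiv:0804.3055.
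- [VPBN] F. Vargas, S. Padhy, D. Blessing, N. Nüsken, *Transport meets variational inference: controlled Monte Carlo diffusions*, arXiv:2307.01050.
- [Wa] J. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986.
- [Y1] K. Yang, *Time-inhomogeneous KPZ equation from non-equilibrium Ginzburg-Landau SDEs*, arXiv:2303.01499 (numbering as in the revised version).
- [Y2] K. Yang, *Hairer-Quastel universality in non-stationarity via energy solution theory*, arXiv:2011.00012.
- [Y3] K. Yang, *KPZ equation from a class of nonlinear SPDEs in infinite volume*, arXiv:2507.10545.
- [Y4] K. Yang, *Half-space KPZ equation from a class of nonlinear SPDEs*, arXiv:2609.40352.
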